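\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sa}{\Sigma_{\rm aut}}
\newcommand{\Sb}{\Sigma_{\rm bir}}

\begin{document}

\title[Biholomorphisms of elliptic hyperk\"ahler manifolds]{Dynamical degrees of biholomorphisms of elliptic hyperk\"ahler manifolds of positive Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give criteria for a Salem number to be the dynamical degree of a biholomorphism of a non-projective hyperk\"ahler manifold of known type, without assuming that the characteristic polynomial is irreducible. Biholomorphisms and bimeromorphisms have the same dynamical degrees only for the types K3 and OG6.
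\end{abstract}
\maketitle

\section{Introduction}

The known deformation types of compact hyperk\"ahler manifolds are K3, $\mathrm{K3}^{[n]}$ and $\mathrm{Kum}_n$ ($n\geq2$), OG6 and OG10. Their second Betti numbers $b_2$ are $22$, $23$, $7$, $8$ and $24$. The \emph{dynamical degree} of a bimeromorphism $f$ of such a manifold $X$ is the spectral radius of $f^*$ on $H^2(X,\mathbf C)$. If $X$ is not projective, this number is $1$ or a Salem number of some degree $d\geq4$ \cite{Og}. In the second case $X$ is \emph{elliptic}, meaning that $\operatorname{NS}(X)$ is negative definite, and its Picard rank is $b_2-d$.

For a fixed type, let $\Sa\subset\Sb$ be the sets of Salem numbers which are dynamical degrees of biholomorphisms, respectively bimeromorphisms, of non-projective manifolds of that type. Throughout, $\lambda$ is a Salem number of degree $d\geq4$ with minimal polynomial $S$, and
\[s:=S(-1)>0,\qquad t:=-S(1)>0,\qquad s_\eps:=|S(\eps)|\quad(\eps=\pm1).\]

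For K3 surfaces, $\Sa$ is known from \cite{GM,Mc1,BT,B22,T22,T24}. It contains $\lambda$ whenever $d\leq20$, except possibly when $d\in\{10,18\}$ and both $s$ and $t$ are squares. Douady spaces carry these examples to every type $\mathrm{K3}^{[n]}$. The problem in higher dimension is posed in \cite{BGS}. Bayer-Fluckiger, Muller and Sch\"utt \cite{BMS} solve it for $d=b_2$, that is, in degree $24$ for OG10 and in degree $8$ for OG6. They also transfer from dimension two the automorphisms which act trivially on $\operatorname{NS}$. For minimal dynamical degrees in the projective case, see \cite{MM}.

In the cases of \cite{BMS} the K\"ahler cone is preserved automatically. For $d<b_2$ its walls matter in general, since they need not come from reflections.

\begin{theo}\label{thm:gap}
We have $\Sa=\Sb$ for the types {\rm K3} and {\rm OG6}. For every other known type, $\Sb\setminus\Sa$ is infinite.
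\end{theo}

The equality is an easy consequence of \cite{MR}. The second assertion comes from the criteria below, in which the following local notion appears at a few primes.

\begin{defn}\label{def:adm}
Let $S_{p,\eps}\in\ZZ_p[x]$ be the monic factor of $S$ whose roots are those congruent to $\eps$. An even lattice $K$ is \emph{$(p,\eps)$-admissible} if there is an even $\ZZ_p$-lattice, with discriminant form opposite to that of $K\otimes\ZZ_p$, having an isometry with characteristic polynomial $S_{p,\eps}$ which acts by $\eps$ on the discriminant group.

We say that $(C_\eps)$ holds if $s_\eps$ is a square in $\QQ_3$ or $S_{3,\eps}$ has a symmetric irreducible factor.
\end{defn}

\begin{theo}\label{thm:og10}
Consider the type {\rm OG10}.
\begin{enumerate}[\rm(a)]
\item For $d=22$, we have $\lambda\in\Sa$ if and only if one of the following holds:
\begin{enumerate}[\rm(1)]
\item $(C_+)$ holds and $s\neq2$;
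\item $(C_-)$ holds and, if $s=6\cdot9^j$ for some $j\geq0$, the lattice $\langle6\rangle\oplus\langle-36\rangle$ is $(3,-1)$-admissible;
\item one of $s,t$ is twice a square, the other is six times a square, and $|S(\sqrt{-1})|\geq12$.
\end{enumerate}
\item Let $d\leq20$ and $s\neq2$. If $d\equiv4,6\bmod8$, or if $t$ is not a square, then $\lambda\in\Sa$.
\item There is an absolute constant $s_0$ such that $\lambda\in\Sa$ whenever $d\leq20$ and $s>s_0$, except possibly when $d\in\{10,18\}$ and both $s$ and $t$ are squares.
\end{enumerate}
\end{theo}

The hypothesis $s\neq2$ in (b) cannot be dropped (Example~\ref{ex:20}).

\begin{theo}\label{thm:og6}
For the type {\rm OG6}, every Salem number of degree $4$ lies in $\Sa$. If $d=6$ and $4\nmid s$, then $\lambda\notin\Sa$ if and only if $s\equiv t\equiv3$ or $s\equiv t\equiv7\bmod8$.
\end{theo}

Put $(m,\kappa)=(n-1,1)$ for $\mathrm{K3}^{[n]}$ and $(m,\kappa)=(n+1,0)$ for $\mathrm{Kum}_n$. Let $B(b,c)$ be the lattice with Gram matrix $\left(\begin{smallmatrix}2m&b\\b&-2c\end{smallmatrix}\right)$. An \emph{$\eps$-solution} is a triple of integers $(j,b,c)$ with
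\[s_\eps=j^2(b^2+4mc)\]
such that $B(b,c)$ is $(p,\eps)$-admissible for all primes $p\mid\gcd(m,b,c)$. The last condition is empty unless $p^2\mid s_\eps$ for some prime $p\mid m$.

\begin{theo}\label{thm:series}
Consider the type $\mathrm{K3}^{[n]}$ with $d=22$, or $\mathrm{Kum}_n$ with $d=6$, for any $n\geq2$. Then $\lambda\in\Sa$ if and only if one of the following holds:
\begin{enumerate}[\rm(1)]
\item $s$ is a square and there is a $(+1)$-solution;
\item $t$ is a square and there is a $(-1)$-solution with $c>\kappa$;
\item the type is $\mathrm{K3}^{[n]}$ and $s=mj^2$ for an integer $j$;
\item the type is $\mathrm{K3}^{[n]}$ and $t=mj^2$ for an integer $j$, where $j$ is even or $s>m+4$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor:22}
Every Salem number of degree $22$ is the dynamical degree of a biholomorphism of an elliptic manifold of type $\mathrm{K3}^{[s+1]}$. It occurs in type $\mathrm{K3}^{[2]}$ if and only if $s$ is a square, or $t$ is a square and $s\neq5$.
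\end{coro}

Degree $4$ for $\mathrm{Kum}_n$ is treated in Theorem~\ref{thm:kum4}. When $s$ and $t$ are squarefree and greater than $3$, these results and those recalled above decide explicitly whether $\lambda\in\Sa$, in every degree and for every known type. We do not obtain a closed criterion for all $S$. In the cases left out above, Lemma~\ref{lem:nec}(a) and Propositions~\ref{prop:lg} and~\ref{prop:geom} only reduce the question to $p$-adic conditions on a finite list of lattices.

Section~2 formulates the problem in terms of lattices. Section~3 constructs $p$-adic isometries with a prescribed action on the discriminant group and globalizes them. Sections~4--6 prove the lattice versions of the theorems, and Section~7 passes to manifolds.

\section{Definitions, notation and basic facts}

\subsection{Salem polynomials}
Write $d=2k$ and $y=x+x^{-1}$, and define $\rho\in\ZZ[y]$ by $S(x)=(-x)^k\rho(y)$. Then
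\[\rho(-2)=s,\qquad\rho(2)=(-1)^{k+1}t,\qquad\rho(2)\equiv\rho(-2)\bmod4.\]
We write $\square$ for the set of nonzero rational squares.

\begin{lemma}\label{lem:exist}
Let $\rho_0\in\ZZ[y]$ have leading term $(-y)^k$, $k\geq3$, with $\rho_0(-2)>0>(-1)^k\rho_0(2)$. Let $h\in\ZZ[y]$ be prime to $\rho_0$, of degree $k-3$, with simple roots lying in $(-2,2)$. Then $\rho_0+j(y^2-4)h$ comes from a Salem polynomial for infinitely many $j\in\ZZ$. In particular, any positive $s,t$ with $s\equiv(-1)^{k+1}t\bmod4$ occur for infinitely many $S$ of degree $2k$.
\end{lemma}

\begin{proof}
Let $|j|\to\infty$ with the appropriate sign. One root tends to $+\infty$, and the others are real and tend to the roots of $(y^2-4)h$. The signs at $\pm2$ force the latter into $(-2,2)$. A reducible member therefore has a monic factor with all roots in $(-2,2)$. There are finitely many such polynomials of degree less than $k$, and each divides at most one member.
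\end{proof}

\subsection{Admissible pairs}
Let $A(M)$ denote the discriminant form of an even lattice $M$, and put $\ind M=r_+-r_-$ if $M$ has signature $(r_+,r_-)$. For an isometry $g$ of finite order, let $M_\eps=\ker(g-\eps)$. The zero lattice has determinant $1$.

The pair $(M,g)$ is \emph{admissible} if there is an even lattice $T$ of signature $(3,d-3)$, with an isometry of characteristic polynomial $S$, such that $A(T)\cong A(M)(-1)$ equivariantly. Equivalently, $T$ and $M$ are each other's orthogonal complements in an even unimodular lattice $L$, with an isometry $\Phi$ extending the two given ones \cite[\S1.5]{N}. The pair is \emph{admissible at $p$} if such a $T$ exists over $\ZZ_p$, with no signature condition. Both properties pass to stable even overlattices of $M$ (see \cite[Lemma~2.7]{BMS}).

Part (b) of the next lemma is a form of the square conditions of \cite{GM,B22,T24}.

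\begin{lemma}\label{lem:nec}
Let $(M,g)$ be admissible, and let $C$ be the characteristic polynomial of $g$.
\begin{enumerate}[\rm(a)]
\item If $\mu_1\mu_2$ is the minimal polynomial of $\Phi$ and $K=\ker\mu_1(\Phi)$, then $\mu_2(\Phi)$ kills $A(K)$, so $\det K$ divides $\det\mu_2(\Phi|_K)$. In particular, $\det M$ divides the resultant of $S$ and the minimal polynomial of $g$.
\item Put $C_\eps=C/(x-\eps)^{\rk M_\eps}$. Then $s_\eps|C_\eps(\eps)|=j^2|\det M_\eps|$ for an integer $j$.
\item For $u\in M^\vee$, the number $(\rho(g+g^{-1})u,u)$ is an even integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $u\in K^\vee$ is the projection of some $\tilde u\in L$, and $\mu_2(\Phi)u=\mu_2(\Phi)\tilde u\in K$. For the last assertion take $K=T$.

(b) Let $K=M_\eps^\perp\subset L$ and $\psi=\eps\Phi|_K$. As $\psi$ is trivial on $A(K)$, we have $(1-\psi)K^\vee\subset K$. The pairing $((1-\psi)^{-1}u,u')\in\QQ/\ZZ$ on $K$ is alternating, because $((1-\psi)^{-1}u,u)=u^2/2$. Its radical is $(1-\psi)K^\vee$, whose index $|\det(1-\psi)/\det K|$ is therefore a square.

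(c) Lift $u$ to $\tilde u\in L$. Since $\rho(\Phi+\Phi^{-1})$ kills $T$, the number equals $(\rho(\Phi+\Phi^{-1})\tilde u,\tilde u)$. This is an integral combination of $\tilde u^2$ and the numbers $2(\Phi^i\tilde u,\tilde u)$.
\end{proof}

\subsection{Realizations and walls}\label{ss:walls}
The lattice $\Lambda\cong H^2(X,\ZZ)$ of a known type is the orthogonal complement of a primitive positive definite sublattice $P$ of an even unimodular lattice $L$. Root lattices are taken negative definite.
\[\begin{array}{c|ccccc}
&\mathrm{K3}&\mathrm{K3}^{[n]}&\mathrm{Kum}_n&\mathrm{OG6}&\mathrm{OG10}\\\hline
\operatorname{sign}L&(3,19)&(4,20)&(4,4)&(5,5)&(5,21)\\
P&0&\langle2m\rangle&\langle2m\rangle&\langle2\rangle^{\oplus2}&A_2(-1)
\end{array}\]
The embedding is unique up to isometry \cite[Theorem~1.14.4]{N}. In the two series we write $P=\ZZ v$. The monodromy group $\operatorname{Mon}(\Lambda)$ consists of the orientation-preserving isometries which extend to $L$, with an extension of determinant $1$ in the case of $\mathrm{Kum}_n$ (see \cite[Table~2]{BMS}).

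A primitive $\delta\in\Lambda$ with $\delta^2<0$ is a \emph{wall} in the following cases, where $(\delta,\Lambda)=\operatorname{div}(\delta)\ZZ$.
\begin{itemize}
\item K3: $\delta^2=-2$.
\item OG6 \cite{MR}: $\delta^2=-2$, or $\delta^2=-4$ and $\operatorname{div}\delta=2$.
\item OG10 \cite{MO}: $\delta^2\in\{-2,-4\}$, or $\delta^2\in\{-6,-24\}$ and $\operatorname{div}\delta=3$.
\item $\mathrm{K3}^{[n]}$ and $\mathrm{Kum}_n$ \cite{BM,BHT,Mo,Y}: the saturation of $\ZZ v\oplus\ZZ\delta$ in $L$ contains some $a\neq0$ with $a^2\geq-2\kappa$ and $0\leq(a,v)\leq m$.
\end{itemize}

A \emph{realization} of $S$ is an element $\varphi\in\operatorname{Mon}(\Lambda)$ such that $T=\ker S(\varphi)$ has signature $(3,d-3)$. Then $N=T^\perp\subset\Lambda$ is negative definite. The realization is \emph{wall-free} if no wall in $N$ is orthogonal to all fixed vectors of $\varphi$.

An isometry with such a $T$ always preserves the orientation, since it lies in the identity component on $T\otimes\RR$. Hence, taking $M=T^\perp\subset L$, realizations are given by the admissible pairs $(M,g)$ such that $M$ has signature $(\rk P,b_2-d)$ and contains $P$ as a primitive stable sublattice, with $\det g=1$ for $\mathrm{Kum}_n$.

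A wall is \emph{reflective} if its reflection lies in $\operatorname{Mon}(\Lambda)$. This applies to the walls of square $-2$, to all walls for OG6, and to the walls of square $-6$ for OG10. If $\varphi|_N$ is the reflection in a reflective wall, composing with this reflection gives a wall-free realization.

\section{Local results}

We present $p$-adic lattices by skew-hermitian matrices. The idea is borrowed from knot theory, where Trotter's trace plays the role of $\tau$ below \cite{Tr}. Matrices of size one give a version of the principal lattices and their twists \cite{GM,Mc2}.

Let $F\in\ZZ_p[x]$ be monic with $x^{\deg F}F(x^{-1})=\pm F(x)$. Let $\mathcal R$ be obtained from $\ZZ_p[x^{\pm1}]$ by inverting the polynomials in $y$ which are units modulo $F$. It has the involution $\bar x=x^{-1}$. For $w\in\mathcal R[1/F]$, let $\tau(w)$ be the sum of the residues of $w\,dx/x$ at the roots of $F$. Then $\tau(\bar w)=-\tau(w)$. Moreover $\tau(w)\in\ZZ_p$: if $w/x\equiv G/F^j\bmod\mathcal R$ with $G\in\ZZ_p[x]$ of degree less than $j\deg F$, then $\tau(w)$ is the coefficient of $x^{j\deg F-1}$ in $G$.

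\begin{lemma}\label{lem:matrix}
Let $H\in M_r(\mathcal R)$ satisfy $H^*=-H$ and $\det H\in F\mathcal R^\times$. Then $L_H=\mathcal R^r/H\mathcal R^r$, with the form $(u,u')=\tau(u'^*H^{-1}u)$, is an even unimodular $\ZZ_p$-lattice on which $x$ is an isometry with characteristic polynomial $F$.
\end{lemma}

\begin{proof}
The module $L_H$ is killed by $F$, and it is torsion-free because $H$ is injective modulo $p$. The elementary divisors over $\mathcal R[1/p]$ give the characteristic polynomial. The form is well defined, integral, symmetric and invariant. If $u$ is in its radical modulo $p$, then the reduction of $H^{-1}u$ has no pole at the roots of $F\bmod p$, so $u\in H\mathcal R^r+p\mathcal R^r$. Finally, $H=G-G^*$ for some $G\in M_r(\mathcal R)$, and with $w=H^{-1}u$ we get $(u,u)=-2\tau(w^*Gw)$.
\end{proof}

Suppose that $u_+\equiv u_-\bmod4\ZZ_p$ are $p$-adic units. Units lift along surjections of semilocal rings. So there is $a\in\ZZ_p[y]$ with $a(\pm2)=u_\pm$ which is invertible modulo any given monic polynomial.

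Let $K(u_+,u_-)$ be the lattice generated by orthogonal vectors $e_+,e_-$ and by $(e_++e_-)/2$, where
\[e_+^2=2\rho(2)u_+,\qquad e_-^2=-2\rho(-2)u_-,\qquad g(e_\pm)=\pm e_\pm.\]

\begin{lemma}\label{lem:cyclic}
The pair $(K(u_+,u_-),g)$ is admissible at $p$. Moreover:
\begin{enumerate}[\rm(a)]
\item the largest factor of $S$ in $\ZZ_p[x]$ prime to $x^2-1$ modulo $p$ is the characteristic polynomial of an isometry of an even unimodular $\ZZ_p$-lattice;
\item if $p$ is odd and the $p$-part of $A(K)$ is cyclic of order $p^i$, with $v_p(s_\eps)-i$ even and nonnegative, then the lattice $K$ is $(p,\eps)$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F=(x^2-1)S$ and $H=(x-\bar x)\rho a$. The kernel of $x^2-1$ on $L_H$ is generated by $w=\rho a$, and
\[(uw,u'w)=\tfrac12\big(\rho(2)u_+u(1)u'(1)-\rho(-2)u_-u(-1)u'(-1)\big).\]
It is $K(u_+,u_-)$, with $e_\pm=(1\pm x)w$. Its complement has characteristic polynomial $S$, and splits orthogonally according to the factors $S_{p,\pm1}$ (which coincide for $p=2$) and the remaining factor. The last summand is unimodular, which proves (a). For $p$ odd, the summand of $S_{p,\eps}$ has an arbitrary cyclic discriminant form of order $p^{v_p(s_\eps)}$, and its overlattices give (b).
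\end{proof}

\begin{lemma}\label{lem:binary}
Let $d\equiv2\bmod4$, let $s_{-\eps}$ be a square, and let $(j,b,c)$ be an $\eps$-solution. Then $(B(b,c),\eps\,\id)$ is admissible at every prime.
\end{lemma}

\begin{proof}
For $p\mid\gcd(m,b,c)$, add to the lattice of Definition~\ref{def:adm} the unimodular lattices given by Lemma~\ref{lem:cyclic}.

For the other primes we may assume $\eps=1$, after replacing $x$ by $-x$. After a change of basis we may also assume that $m$ is a $p$-adic unit. Write $\rho(-2)=\sigma^2$, so that $\sigma\equiv jb\bmod2$. There is a unique $\gamma\in\ZZ_p[y]$ such that
\[V=\begin{pmatrix}m&(jb+\sigma)/2\\(jb-\sigma)/2&\gamma\end{pmatrix}\quad\text{satisfies}\quad(y+2)\det V=\sigma^2-\rho.\]
Then $\det(V+xV^{\mathsf T})=x((y+2)\det V-\sigma^2)=-x\rho$. Apply Lemma~\ref{lem:matrix} to $F=(x-1)^2S$ and $H=(1-\bar x)(V+xV^{\mathsf T})$. The fixed lattice of $L_H$ is spanned by the columns of $V+xV^{\mathsf T}$, and their Gram matrix is $V(2)+V(2)^{\mathsf T}$. Its determinant is $-\rho(2)$, so this lattice is $B(jb,j^2c)$, of which $B(b,c)$ is an overlattice.
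\end{proof}

The next argument follows \cite{B15,BT} and \cite[Proposition~3.7]{BMS}, keeping track of the action on the discriminant group.

\begin{prop}\label{prop:lg}
Suppose that $\ind M\equiv d-6\bmod8$ and $st|\det M|\in\square$. If $(M,g)$ is admissible at every prime, then it is admissible.
\end{prop}

\begin{proof}
Let $T_p$ be the local lattices. Let $T_\infty$ be a real space of signature $(3,d-3)$ with an isometry of characteristic polynomial $S$. Write $E=\QQ[x]/(S)=E_0(\sqrt\theta)$, where $E_0=\QQ(y)$. At each place $\nu$ of $\QQ$, the space of $T_\nu$ is $E\otimes\QQ_\nu$ with a form $q_a(u,u')=\operatorname{Tr}(au\bar u')$, where $a=(a_w)_{w\mid\nu}\in(E_0\otimes\QQ_\nu)^\times$. Its determinant is $-st$ up to squares. Its Hasse invariant differs from that of $q_1$ by $\prod_{w\mid\nu}(a_w,\theta)_w$ \cite[Theorem~4.3]{BCM}.

By the hypotheses, the even unimodular $\ZZ_p$-lattice obtained by gluing $T_p$ and $M$ has square signed discriminant, so it is hyperbolic. Thus the spaces $T_\nu\oplus M$ are the completions of one even unimodular $\ZZ$-lattice, and the Hasse invariants of the $T_\nu$ satisfy the product formula. Almost all symbols $(a_w,\theta)_w$ are trivial, since almost all $T_p$ are unimodular. It follows that $\prod_w(a_w,\theta)_w=1$.

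By class field theory, some $a\in E_0^\times$ has these local norm classes. Let $T\subset(E,q_a)$ be the lattice whose completions are $\mathcal O_E\otimes\ZZ_p$ at the primes $p\nmid2\det M$ where this lattice is unimodular, and $T_p$ at the finitely many others. It has the required properties.
\end{proof}

For a triple of integers $q=(a,b,c)$, put $\det q=ac-b^2$, and let $[q]$ be the lattice with Gram matrix $2\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Two triples are \emph{congruent} if their entries agree modulo $4$, $2$ and $4$ respectively. This says exactly that adjoining to $[q_+]\oplus[q_-](-1)$ the half-sums of corresponding basis vectors gives an even lattice. We denote it by $M(q_+,q_-)$.

\begin{coro}\label{cor:inv}
Let $M_\pm$ be even lattices with $\ind M_++\ind M_-\equiv d-6\bmod8$, and let $g=\id\oplus(-\id)$.
\begin{enumerate}[\rm(a)]
\item Suppose that, for both signs, $|\det M_\eps|=2s_\eps/j_\eps^2$ with $j_\eps$ odd, the $2$-part of $A(M_\eps)$ is cyclic, and $M_\eps$ is $(p,\eps)$-admissible whenever the $p$-part is not cyclic. Then $M_+\oplus M_-$ has an admissible overlattice of index $2$ with eigenlattices $M_\pm$.
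\item Suppose that $4\nmid s$, $M_+=[q_+]$ and $M_-=[q_-](-1)$, where $q_\pm$ are congruent, $|\det q_\eps|=s_\eps$, and neither triple is divisible by an odd prime. Then $M(q_+,q_-)$ is admissible.
\end{enumerate}
\end{coro}

\begin{proof}
By Proposition~\ref{prop:lg} and Lemma~\ref{lem:cyclic}, only the prime $2$ needs attention. The signed discriminant of $M_+\oplus M_-$ has the sign of $\rho(2)\rho(-2)$.

(a) Over $\ZZ_2$, the lattice $M_\pm$ is the sum of an even unimodular lattice and $\ZZ_2e_\pm$, where $e_\pm^2=\pm2\rho(\pm2)u_\pm$ with units $u_\pm$. Even unimodular lattices have signed discriminant $1\bmod4$, so $u_+\equiv u_-\bmod4$. Adjoining $(e_++e_-)/2$ gives the sum of $K(u_+,u_-)$ and a unimodular lattice.

(b) If $s$ is odd, then $M(q_+,q_-)$ and $K(1,1)$ are both unimodular at $2$. If $s\equiv2\bmod4$, we may assume that the first entries $a_\pm$ of $q_\pm$ are odd. The two first basis vectors and their half-sum span a unimodular $\ZZ_2$-lattice. Its complement is $K(\eta/a_+,\eta/a_-)$ for a sign $\eta$.
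\end{proof}

\section{Isometries of lattices of type OG10}

We extend a realization to $L$ by a scalar $\pm\id$ on $P$. An even lattice of signature $(2,1)$ containing $P$ contains $P\oplus\ZZ\delta$ with index $1$ or $3$, where $\delta$ generates the complement of $P$. If its determinant is $-2u$, it is therefore one of the following lattices $R_u$:
\begin{itemize}
\item $3\mid u$, the index is $1$, and $\delta^2=-2u/3$;
\item $u\equiv1\bmod3$, the index is $3$, and $\delta^2=-6u$.
\end{itemize}
If $R_u$ is primitive in $L$, then $\operatorname{div}\delta$ equals this index. So $\delta$ is a wall exactly for $u\in\{1,3,4,6\}$, and it is reflective for $u=1,3$.

\begin{lemma}\label{lem:three}
Some lattice $R_u$ with $u=s_\eps/j^2$ is $(3,\eps)$-admissible if and only if $(C_\eps)$ holds. In that case $j$ can be taken to be a power of $3$.
\end{lemma}

\begin{proof}
If $S_{3,\eps}$ has no symmetric irreducible factor, then $v_3(s_\eps)$ is even, and every quadratic space with an isometry of characteristic polynomial $S_{3,\eps}$ is hyperbolic. So if $v_3(s_\eps)$ is odd or $s_\eps$ is a $3$-adic square, then $(C_\eps)$ holds. In these cases Lemma~\ref{lem:cyclic}(b) applies to the integer $u=s_\eps/9^i$ not divisible by $9$.

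There remains the case $s_\eps=9^iu_0$ with $u_0\equiv2\bmod3$. For every possible $u$ we have $R_u\otimes\QQ_3\cong\langle2,6,-6u_0\rangle$. Hence the $3$-part of $A(R_u)$ is Witt equivalent to the anisotropic plane over $\mathbf F_3$. This excludes a hyperbolic space, so $(C_\eps)$ is necessary.

Conversely, suppose that there is a symmetric factor, so that $i\geq1$. By Lemma~\ref{lem:cyclic}(b) there is a unimodular lattice for $S_{3,\eps}$. Multiply the form by a non-norm on the field defined by the symmetric factor. This changes the Hasse invariant but not the determinant, so the new space has no unimodular lattice. Take a maximal stable integral lattice in it. Its discriminant form has no nonzero stable isotropic subgroup. It is therefore killed by the ideal $(3,x-\eps)$, and anisotropic. It is nonzero and of even dimension, so it is the anisotropic plane. Thus $R_{9u_0}$ is $(3,\eps)$-admissible.
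\end{proof}

\begin{prop}\label{prop:og10-22}
For $d=22$, a wall-free realization exists if and only if one of the conditions of Theorem~\ref{thm:og10}{\rm(a)} holds. A realization exists whenever $(C_+)$ holds.
\end{prop}

\begin{proof}
Here $s\equiv t\bmod4$ and $\rk N=2$.

\emph{Necessity.} Let $g|_P=\eps\,\id$. Suppose first that $g|_N$ is a reflection. By Lemma~\ref{lem:nec}(b), we have $M_\eps=R_u$ with $u=s_\eps/j^2$, and $M_{-\eps}=\langle-2s_{-\eps}/j'^2\rangle$. Lemma~\ref{lem:three} gives $(C_\eps)$. If $\eps=1$, the generator of $M_-$ is not a wall, so $s\neq2$. If $\eps=-1$ and $s/6$ is a power of $9$, then $u=6\cdot9^i$ with $i\geq1$. The overlattice $R_{54}=P\oplus\langle-36\rangle$ is then $(3,-1)$-admissible, which is (2).

Otherwise $g|_N$ has characteristic polynomial $x^2-\gamma x+1$ with $|\gamma|\leq2$. For each sign $\eta$ with $\gamma\neq2\eta$, the lattice $M_\eta$ is $P$ or $0$, according as $\eta=\eps$ or not. By Lemma~\ref{lem:nec}(b), $s_\eta(2-\eta\gamma)$ then lies in $3\square$ or $\square$ respectively.

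If $\gamma\neq0$, some $s_\eta$ lies in $\square\cup3\square$. Then $(C_\eta)$ holds and $s\not\equiv2\bmod4$, so (1) or (2) holds. If $\gamma=0$, then $s_\eps\in6\square$, $s_{-\eps}\in2\square$, and $M=P\oplus\langle-2l\rangle^{\oplus2}$ with $l\geq3$. Lemma~\ref{lem:nec}(c) gives $4l\mid\rho(0)$. Since $|\rho(0)|=|S(\sqrt{-1})|$, condition (3) holds.

\emph{Sufficiency of {\rm(1)}.} If $(C_+)$ holds, apply Corollary~\ref{cor:inv}(a) to $M_-=\langle-2s\rangle$ and the lattice $M_+=R_u$ of Lemma~\ref{lem:three}. The resulting realization is trivial on $A(\Lambda)$, so the generator of $M_-$ has divisibility $1$. It is not a wall if $s>2$, and it is reflective if $s=1$.

\emph{Sufficiency of {\rm(2)}.} Take $M_+=\langle-2t\rangle$ and $M_-=R_u$, with $u=54$ if $s/6$ is a power of $9$, and $u$ as in Lemma~\ref{lem:three} otherwise. In the first case admissibility implies $27\mid s$, so Corollary~\ref{cor:inv}(a) applies in both. Now $u\neq6$. If $u=4$, adjoining $\delta/2$ gives a stable even overlattice in which $M_-=R_1$. So we may assume that $\delta$ is reflective or is not a wall.

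\emph{Sufficiency of {\rm(3)}.} Let $s_\eps\in6\square$. Take $M=P\oplus\langle-|\rho(0)|/2\rangle^{\oplus2}$, with $g=\eps\,\id$ on $P$ and a rotation of order $4$ on the second summand. This summand has no wall, so it suffices to check admissibility at each $p$.

Let $p\neq3$. Write $(t,s)=(6\alpha^2,2\beta^2)$ or $(2\alpha^2,6\beta^2)$, and put $(u_+,u_-)=(1/3,-1)$ or $(1,-1/3)$ accordingly. As $\alpha\equiv\beta\bmod2$, there is $\pi\in\ZZ[x]$ with $\pi(1)=\alpha$ and $\pi(-1)=\beta$. Choose $a$ invertible modulo $y\rho$ with $a(\pm2)=u_\pm$. Then $a\rho-y\pi\bar\pi=(y^2-4)h$ for some $h\in\ZZ_p[y]$. In particular $4\mid\rho(0)$. The matrix
\[H=\begin{pmatrix}x-\bar x&y\pi\\-y\bar\pi&(x-\bar x)yh\end{pmatrix}\]
has determinant $ay\rho$. The kernel of $y$ on $L_H$ is generated by the second column divided by $y$, and its form is $-\tau((x-\bar x)hu\bar u'/y)$. It is therefore $\langle-2h(0)\rangle^{\oplus2}=\langle a(0)\rho(0)/2\rangle^{\oplus2}$. Rescaling $L_H$ by a unit gives what we need.

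For $p=3$ take $H=(x-\bar x)y\rho a$. The kernel of $x^4-1$ on $L_H$ is $\langle tu_1\rangle\oplus\langle su_2\rangle\oplus\langle\rho(0)u_3\rangle^{\oplus2}$. The units $u_i$ can be prescribed freely through $a(2)$, $a(-2)$ and $a(0)$. A suitable overlattice has the discriminant form of $M\otimes\ZZ_3$, with the same action.
\end{proof}

For $r$ odd, let $W(r,u)$ denote any even negative definite lattice of rank $r$ whose discriminant group is cyclic of order $2u$.

\begin{lemma}\label{lem:W}
A lattice $W(r,u)$ exists if $r\equiv\pm1\bmod8$ or if $u$ is not a square. If $r\in\{3,5\}$ and $u$ is a sufficiently large non-square, it can be chosen without vectors of square $-2$ or $-4$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear. For $r\geq3$ it suffices to find a cyclic form of order $2u$ and signature $-r\bmod8$ \cite[Corollary~1.10.2]{N}. The Gauss sums of these forms are the Galois conjugates of $(1+\sqrt{-1})\sqrt u$. They give the signatures $\pm1$, and also $\pm3$ if $u$ is not a square.

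By Siegel's formula \cite{Si}, the weighted mean over the genus of the number of vectors of square $-2$ (or $-4$) is a constant times $u^{-1/2}\prod_p\alpha_p$, where the $\alpha_p$ are the local densities. By Hensel's lemma, $\alpha_2$ is bounded. For odd $p$ the unimodular part has rank $r$ or $r-1$, so $\alpha_p=1\pm p^{-(r-1)/2}$. For $r=3$ and $p\nmid2u$, the sign is given by a nontrivial character of conductor dividing $8u$. Hence $\prod_p\alpha_p=O(u^{1/4})$, and the mean tends to $0$.
\end{proof}

\begin{prop}\label{prop:og10-low}
Under the hypotheses of Theorem~\ref{thm:og10}{\rm(b)} or {\rm(c)}, a wall-free realization exists.
\end{prop}

\begin{proof}
Apply Corollary~\ref{cor:inv}(a) to $M_-=W(r,s)$ and $M_+=U^{\oplus2}\oplus W(22-d-r,t)$, with $P\subset U^{\oplus2}$. The action on $A(\Lambda)$ is trivial, so the only walls in $M_-$ are its vectors of square $-2$ or $-4$. For (b) take $r=1$; if $s=1$, the wall is reflective.

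For (c), we may assume $d\equiv0,2\bmod8$. If $s$ is not a square, take $r=5$ or $r=3$ respectively, and use Lemma~\ref{lem:W}. If $s$ is a square, only $d\equiv0\bmod8$ remains. Then $(C_-)$ holds, and the construction for (2) above works with $M_+=W(23-d,t)$.
\end{proof}

\begin{example}\label{ex:20}
Let $d=20$, $s=2$, $t=14$, $\rho(0)=2$ and $\rho(1)=-1$. There are infinitely many such $S$: apply Lemma~\ref{lem:exist} to $\rho_0=2-2y(y+2)+y(y^2-4)(y^7-2)$, with $y(y-1)\mid h$. We claim that no realization is wall-free.

Suppose that one is. By Lemma~\ref{lem:nec}(b), $7$ divides $\det M_+$. So the rank $4$ lattice $N$ has a nonzero fixed vector, and $C$ has at most one nonlinear factor, which is quadratic. If this factor were $x^2+1$ or $x^2-x+1$, its kernel would have determinant at most $16$ or $3$ by Lemma~\ref{lem:nec}(a), and would contain a wall. Hence $A(M_-)$ is killed by $4$, and $j^2|\det M_-|=2^{1+\rk M_+}$, where $\rk M_++\rk M_-\in\{4,6\}$.

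Let $r\leq3$ be the rank of $N\cap M_-$. The determinant excludes $r=0$. For $r=1$ it gives $|\det M_-|=4$, so $M_-=\langle-4\rangle$, as there is no $R_2$. For $r=2,3$ it gives $|\det(N\cap M_-)|\leq24$, and Hermite's bound yields a vector of square $-2$ or $-4$. Each case is a contradiction.
\end{example}

\section{Isometries of lattices of type OG6}

\begin{prop}\label{prop:og6}
For $d=4$ a realization always exists. For $d=6$ and $4\nmid s$, it fails to exist exactly when $s\equiv t\equiv3$ or $s\equiv t\equiv7\bmod8$.
\end{prop}

\begin{proof}
For $d=4$, apply Corollary~\ref{cor:inv}(a) to $M_+=U^{\oplus2}\oplus\langle-2t\rangle$ and $M_-=\langle-2s\rangle$.

Let $d=6$, so that $s\equiv t\bmod4$, and let $p_1,p_2$ be the standard basis of $P$. If $t\equiv1$ or $2\bmod4$, keep $M_-=\langle-2s\rangle$. Obtain $M_+$ from $P\oplus\ZZ e$, where $e^2=-2t$, by adjoining $(p_1+e)/2$ or $(p_1+p_2+e)/2$ respectively. If $t\equiv3\bmod4$ and $s\not\equiv t\bmod8$, apply Corollary~\ref{cor:inv}(b) to $q_+=(2,1,\frac{1-t}2)$ and $q_-=(-2,1,\frac{s-1}2)$. The half-sum and half-difference of the first basis vectors span $P$.

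Suppose that a realization exists in the remaining case. We may take $g|_P$ to be the identity or the exchange of $p_1$ and $p_2$. If $g|_N$ had characteristic polynomial $x^2-\gamma x+1$, Lemma~\ref{lem:nec}(b) would give $s_\eps(2-\eps\gamma)\in\square\cup2\square$, hence $2-\eps\gamma=3$, for every $\eps$ with $\gamma\neq2\eps$. This is impossible. So $g|_N$ is a reflection, and $\det T$ is odd by Lemma~\ref{lem:nec}(a).

Thus $N\otimes\ZZ_2$ has the discriminant form of $\Lambda$. Its determinant lies in $st\,\square$, so it is a $2$-adic square. Hence $N\otimes\ZZ_2\cong\langle-2u\rangle^{\oplus2}$ with $u\equiv1\bmod4$, and $-w^2$ is a norm from $\QQ_2(\sqrt{-1})$ for all $w\in N$. But for a generator $w$ of $N\cap M_-$, Lemma~\ref{lem:nec}(b) gives $-w^2\in s\square\cup2s\square$, which is not a norm.
\end{proof}

\section{Isometries of lattices of types $\mathrm{K3}^{[n]}$ and $\mathrm{Kum}_n$}

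For a primitive $\delta\in\Lambda$ with $\delta^2<0$, the saturation of $\ZZ v\oplus\ZZ\delta$ is a lattice $B(b,c)$ with basis $v,w$. We can choose $w$ so that $0\leq b\leq m$, and this choice maximizes $c$.

\begin{lemma}\label{lem:wall}
With this choice, $\delta$ is a wall if and only if $c\leq\kappa$.
\end{lemma}

\begin{proof}
If $c\leq\kappa$, take $a=w$. Conversely, let $a=iv+jw$ be as in the definition of a wall, and put $l=(a,v)$. Then $j\neq0$. Since $l\equiv jb\bmod2m$ and $0\leq l\leq m$, we have $l\leq|j|b$. Hence
\[-4m\kappa\leq2m\,a^2=l^2-j^2(b^2+4mc)\leq-4mcj^2,\]
which gives $c\leq\kappa$.
\end{proof}

\begin{prop}\label{prop:series}
In the situation of Theorem~\ref{thm:series}, a wall-free realization exists if and only if one of {\rm(1)--(4)} holds.
\end{prop}

\begin{proof}
Here $M=B(b,c)$, $N=\ZZ\delta$, and $g$ acts by a sign on each of $v$ and $\delta$.

If $g=\eps\,\id$, then Lemma~\ref{lem:nec}(b) shows that $s_{-\eps}$ is a square and that $s_\eps=j^2(b^2+4mc)$. The summand of $T\otimes\ZZ_p$ belonging to $S_{p,\eps}$ shows that $(j,b,c)$ is an $\eps$-solution. Conversely, such data give a realization by Lemma~\ref{lem:binary} and Proposition~\ref{prop:lg}. It is wall-free if $\eps=1$, and for $\eps=-1$ Lemma~\ref{lem:wall} applies. This accounts for (1) and (2).

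Otherwise $\det g=-1$, so the type is $\mathrm{K3}^{[n]}$. The $\ZZ$-lattices $K(1,1)$ and $K(-1,-1)$ are admissible by Lemma~\ref{lem:cyclic} and Proposition~\ref{prop:lg}.

If $g(v)=-v$, then $s=mj^2$ by Lemma~\ref{lem:nec}(b). Conversely, adjoining $v=e_-/j$ to $K(-1,-1)$ gives a realization which is trivial on $N$. This is (3).

If $g(v)=v$, then $t=mj^2$ and $\delta^2=-2s'$ with $s'\mid s$. Suppose that $j$ is odd. If $M=\ZZ v\oplus\ZZ\delta$, then Lemma~\ref{lem:nec}(c), applied to $v/2m$, gives $4m\mid t$, which is false. So $M=B(m,(s'-m)/4)$, and Lemma~\ref{lem:wall} gives $s\geq s'>m+4$. Conversely, adjoin $v=e_+/j$ to $K(1,1)$. For $j$ odd we obtain $B(m,(s-m)/4)$, where $\delta$ is not a wall if $s>m+4$. For $j$ even we obtain $B(0,s/4)$, where $\delta$ is not a wall or has square $-2$. This is (4).
\end{proof}

\begin{theo}\label{thm:kum4}
Consider the type $\mathrm{Kum}_n$ with $d=4$, and let $s,t>3$ be squarefree. A wall-free realization exists if and only if one of the following holds for some integers $b,c$:
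\begin{enumerate}[\rm(1)]
\item $t=b^2+4mc$;
\item $s=b^2+4mc$ with $c\geq1$;
\item $s=b^2+mc$ with $c\geq1$, and $(m,b,-c)$ is congruent to a positive definite triple of determinant $t$;
\item $t=b^2+mc$, and $(m,b,-c)$ is congruent to a positive definite triple $(a',b',c')$ of determinant $s$ such that $a'X^2+2b'XY+c'Y^2>m$ for all odd $X$ and even $Y$.
\end{enumerate}
\end{theo}

\begin{proof}
The lattice $M$ has rank $4$, $\det g=1$ and $g(v)=\pm v$. So $M_+$ and $M_-$ have even rank and are not both zero. If $M_\eps=0$, Lemma~\ref{lem:nec}(b) gives $s_\eps\in\square\cup2\square\cup3\square$, which is excluded. Hence both have rank $2$, and $|\det M_\eps|=4s_\eps/j_\eps^2$ with $j_\eps\in\{1,2\}$.

The index $\iota$ of $M_+\oplus M_-$ in $M$ divides $4$. As $\det M\mid st$, we have $4\mid j_+j_-\iota$. If some $j_\eps=2$, then $\det M_\eps$ is odd, so $\iota=1$ and $j_+=j_-=2$. Otherwise $\iota=4$ and $M=M(q_+,q_-)$, where $v$ may be taken as a first basis vector. Conversely, all lattices of these two kinds of signature $(1,3)$ are admissible, by Lemma~\ref{lem:cyclic}, Proposition~\ref{prop:lg} and Corollary~\ref{cor:inv}(b). For $\iota=1$ the negative definite summand exists, since $s+t\equiv0\bmod4$.

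If $v\in M_-$, the only vector to test is the generator of $v^\perp\cap M_-$. Lemma~\ref{lem:wall} gives (2) for $\iota=1$ and (3) for $\iota=4$. If $v\in M_+$, the same lemma shows that a primitive $\delta\in M_-$ is a wall if and only if $(v+\delta)/2\in M$ and $-\delta^2\leq2m$. This gives (1) for $\iota=1$ and (4) for $\iota=4$.
\end{proof}

\section{Biholomorphisms of elliptic hyperk\"ahler manifolds}

Fix a connected component of the moduli space of marked manifolds of a known type. We use the following results; see \cite{Ma}, \cite[Theorem~6.2]{AV}, \cite[Section~6]{BMS} and the references in \S\ref{ss:walls}.
\begin{itemize}
\item The period map is surjective. The K\"ahler cones of the marked manifolds with period $\omega$ are exactly the chambers cut out in the positive cone by the hyperplanes $\delta^\perp$, where $\delta$ runs over the walls orthogonal to $\omega$.
\item A monodromy operator preserving the Hodge structure comes from a biholomorphism if and only if it preserves the K\"ahler cone. It comes from a bimeromorphism if and only if it preserves the fundamental exceptional chamber.
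\item The reflections in the classes which define the exceptional chambers are monodromy operators.
\end{itemize}

The following consequence is the analogue of McMullen's positivity criterion \cite{Mc2}.

\begin{prop}\label{prop:geom}
We have $\lambda\in\Sb$ if and only if $S$ has a realization, and $\lambda\in\Sa$ if and only if $S$ has a wall-free realization.
\end{prop}

\begin{proof}
Let $f$ be a bimeromorphism of a non-projective $X$ with dynamical degree $\lambda$. Since $H^{1,1}(X,\RR)$ is Lorentzian, $\lambda$ is a simple eigenvalue of $f^*$. The real span of $T=\ker S(f^*)$ contains the hyperbolic plane belonging to $\lambda^{\pm1}$. If $H^{2,0}$ were not in $T\otimes\mathbf C$, we would have $T\subset\operatorname{NS}(X)$, and $X$ would be projective. So $T$ has signature $(3,d-3)$, and $f^*$ is a realization.

Conversely, let $\varphi$ be a realization. It has an eigenvector $\omega\in T\otimes\mathbf C$ with $\omega^2=0$ and $(\omega,\bar\omega)>0$. As $S$ is irreducible, $\omega^\perp\cap\Lambda=N$, so the manifolds with period $\omega$ are elliptic.

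The walls in $N$ have bounded square, so they are finite in number. Projection identifies the chambers of the positive cone with those of $N\otimes\RR$. The reflections in the exceptional classes act trivially on $T$ and generate a finite group which is transitive on the exceptional chambers. After composing with an element of this group, $\varphi$ therefore comes from a bimeromorphism.

Finally, $\varphi|_N$ has finite order. By averaging, it preserves a chamber if and only if some chamber contains a fixed vector. This holds if and only if no wall in $N$ is orthogonal to all fixed vectors.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:og10} and~\ref{thm:series} and of Corollary~\ref{cor:22}]
Combine Proposition~\ref{prop:geom} with Propositions~\ref{prop:og10-22}, \ref{prop:og10-low} and~\ref{prop:series}. The first assertion of the corollary is condition (3) with $m=s$.

For $m=1$, each of (1)--(4) requires $s$ or $t$ to be a square, and then $s\equiv t\equiv0$ or $1\bmod4$. If $s$ is a square, (1) holds. If $t$ is a square and $s\geq8$, (2) holds. For $s=5$ all four conditions fail.
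\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gap} and~\ref{thm:og6}]
For K3 and OG6 all walls are reflective. Their reflections act transitively on the chambers of $N\otimes\RR$, so any realization can be modified on $N$ to preserve a chamber. Hence $\Sa=\Sb$, and Theorem~\ref{thm:og6} follows from Proposition~\ref{prop:og6}.

For each other type we give values of $d,s,t$ which force $\lambda\in\Sb\setminus\Sa$. When $d\geq6$, they occur for infinitely many $\lambda$ by Lemma~\ref{lem:exist}.

\emph{OG10.} Take $d=22$ and $(s,t)=(2,10)$. Then $(C_+)$ holds, but (1)--(3) of Theorem~\ref{thm:og10}(a) fail.

\emph{$\mathrm{K3}^{[n]}$.} Take $d=22$. If $m\neq5$, one of $m\pm4$ is a positive non-square. Take it as $s$, and put $t=m$. Then $K(1,1)$ gives a realization. If $m=5$, take $(s,t)=(21,1)$, which is realized by $(B(1,1),-\id)$. In both cases (1)--(4) of Theorem~\ref{thm:series} fail; note that (2) requires $s\geq8m$.

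\emph{$\mathrm{Kum}_n$ with $m\geq5$.} Let $b\geq6$ be the largest integer with $b^2<8m$. Then $b^2-4m$ and $(b-1)^2-4m$ lie strictly between $0$ and $4m$. Suppose that they are squares $i^2$ and $i'^2$, with $i,i'>0$. From $i^2-i'^2=2b-1$ and $i<b$ we get $i-i'\geq3$, so $i\leq(b+4)/3$. This contradicts $i^2\geq b^2-(b+1)^2/2$.

So one of the two numbers is a non-square. Take it as $s$, with $d=6$, and choose $t\in\{1,4\}$ congruent to $s$ modulo $4$. There is a $(-1)$-solution with $c=-1$, hence a realization. There is no solution with $c\geq1$, because $s<4m$.

\emph{$\mathrm{Kum}_2$ and $\mathrm{Kum}_3$.} Take $d=4$. For fixed $s$ and large $t\equiv-s\bmod4$, the quadratic $\rho$ determined by $s,t$ has a root in $(-2,-1)$, so it defines a Salem polynomial.

For $m=3$, let $s=5$ and let $t\equiv7\bmod12$ be a large prime. The triples $q_+=(3,2,\frac{4-t}3)$ and $q_-=(3,2,3)$ give a realization. Conditions (1)--(3) of Theorem~\ref{thm:kum4} fail modulo $4$ or $3$. The positive triple in (4) would be equivalent to $(2,1,3)$. Its minima on the nonzero classes modulo $2$ are $2,3,3$, so (4) fails too.

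For $m=4$, let $s=3$ and let $t\equiv13\bmod16$ be a large prime. The triples $q_+=(4,1,\frac{1-t}4)$ and $q_-=(4,1,1)$ give a realization. If $M_-=0$, Lemma~\ref{lem:nec}(b) forces $C=(x-1)^2(x^2-x+1)$ and $t=b^2+16c$, which is impossible. The proof of Theorem~\ref{thm:kum4} therefore applies. Condition (1) fails modulo $16$, and (2) and (3) fail because $s<m$. The reduced triples of determinant $3$ are $(1,0,3)$ and $(2,1,2)$. Their minima on the nonzero classes modulo $2$ are at most $4$, so (4) fails.
\end{proof}

\end{document}
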